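\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
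\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\width}{width}

\begin{document}

\title[Vanishing of local cohomology of tensor products]{On the vanishing of a single local cohomology module of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which local cohomology modules of $M\otimes_RN$ vanish when $M$ and $N$ are locally free on the punctured spectrum of a regular local ring $R$. The answer depends only on the degrees in which $M$ and $N$ have nonzero local cohomology, and it involves no depth hypothesis. It follows from our main result, which extends Auslander's rigidity theorem for Tor from modules to complexes. As an application, we classify the vector bundles $\cE$ on projective space, and on smooth hypersurfaces of odd dimension, for which any one prescribed intermediate cohomology module of $\cE\otimes\cE^*$ vanishes. The splitting criteria of Luk--Yau, Huneke--Wiegand, and Dao are the case of the first cohomology. Over an arbitrary complete intersection we classify the bundles for which the second cohomology vanishes, strengthening \v{C}esnavi\v{c}ius's Grothendieck--Lefschetz theorem for vector bundles.
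\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring of dimension $d$, its punctured spectrum is denoted by $U$, and modules are finitely generated unless we say otherwise.

Our purpose is to describe what the vanishing of a single module $\hh^j_\fm(M\otimes_RN)$ says about $M$ and $N$. The case $j=0$ goes back to Auslander~\cite{Au}. Huneke and Wiegand~\cite[2.4]{HW2} and Dao~\cite[3.2]{Da} showed that, over regular rings and certain hypersurfaces, such a vanishing propagates to all lower degrees, provided that both modules have depth at least $j$. Asgharzadeh, Celikbas, and Sadeghi~\cite{ACS} obtained results of this kind over singular rings by comparing local cohomology with Tate homology, again in a range bounded by the depths. Beyond that range the vanishing does not propagate; see Example~\ref{eg-gap}. The following theorem gives the complete answer for modules that are locally free on $U$, when $R$ is regular.

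\begin{thm}\label{intro-tensor}
Let $R$ be a regular local ring, let $M$ and $N$ be $R$-modules which are locally free on $U$, and let $0\le j\le d$. Then $\hh^j_\fm(M\otimes_RN)\ne0$ if and only if there are integers $p$ and $q$ such that $\hh^p_\fm(M)\neq0$, $\hh^q_\fm(N)\ne0$, and
\[
p+q-d\le j\le\min\{p,q\}\qquad\text{or}\qquad \max\{p,q\}<j<p+q.
\]
\end{thm}

For a vector bundle $\cE$ on a projective scheme, write $\hh^i_*(\cE)=\bigoplus_{t\in\ZZ}\hh^i(\cE(t))$. In geometric terms, Theorem~\ref{intro-tensor} is a K\"unneth theorem for the vanishing of these modules.

\begin{cor}\label{intro-Pn}
Let $\cE$ and $\cF$ be vector bundles on $\PP^n_k$ and let $0<i<n$. Then $\hh^i_*(\cE\otimes\cF)\neq0$ if and only if there are integers $p$ and $q$ such that $\hh^p_*(\cE)\ne0$, $\hh^q_*(\cF)\neq0$, and
\[
p+q-n\le i\le\min\{p,q\}\qquad\text{or}\qquad\max\{p,q\}\le i\le p+q.
\]
\end{cor}

The substance of these statements is the nonvanishing: the contributions of the various pairs $(p,q)$ never cancel completely. Eisenbud and Schreyer~\cite{ES} gave sharp bounds for the twists in which the cohomology of $\cE\otimes\cF$ can be nonzero. Nonvanishing results for two syzygy bundles, each of which has only one nonzero intermediate cohomology module, are recorded in~\cite{MR} and traced there to Jothilingam.

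Theorem~\ref{intro-tensor} is a consequence of our main result, Theorem~\ref{main}. Over an unramified regular local ring, that result shows that the vanishing of any one homology module of a derived tensor product $X\lt_RY$ of complexes is decided by data attached to $X$ and to $Y$ separately. For modules it reduces to Auslander's rigidity theorem and the depth formula; see Example~\ref{eg-Aus}.

Our applications concern the cohomological rigidity property studied in~\cite{ACS}. Kempf~\cite{Ke}, Luk and Yau~\cite{LY}, and Huneke and Wiegand~\cite[5.2]{HW2} proved that a bundle $\cE$ on $\PP^n$, $n\geq2$, splits if $\hh^1_*(\cE\otimes\cE^*)=0$. Dao~\cite[1.5]{Da} proved the same on smooth hypersurfaces of odd dimension at least three. We obtain the corresponding result in every cohomological degree. The \emph{width} of a vector bundle $\cV$ on $U$ is the least length of a complex of free modules which restricts to $\cV$; see~\ref{width}. The bundles of width zero are the free ones.

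\begin{thm}\label{intro-end}
Assume $d\ge3$, and that $R$ is either regular, or an even-dimensional hypersurface which contains a field and has an isolated singularity. Let $\cV$ be a vector bundle on $U$ and let $1\le i\le d-2$. Then
\[
\hh^i(U,\End\,\cV)=0\iff \width(\cV)<\min\{i,\,d-1-i\}.
\]
\end{thm}

This can be viewed as the analogue for vector bundles of Jothilingam's theorem~\cite{Jot} that, over a regular local ring, $\Ext^i_R(M,M)=0$ if and only if $\pd_R(M)<i$. It implies, for example, that in characteristic other than two a rank two bundle on $\PP^n$ splits as soon as \emph{any one} intermediate cohomology module of $\cE\otimes\cE^*$ vanishes; see Corollary~\ref{rank2}. Theorem~\ref{consec} is a version for all complete intersections, with consecutive vanishings in place of a single one.

In degree two, where the obstructions to deforming $\cV$ lie, a single vanishing is enough over every complete intersection.

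\begin{thm}\label{intro-CI}
Let $R$ be a local complete intersection with $d\ge4$, let $\cV$ be a vector bundle on $U$, and set $M=\Gamma(U,\cV)$.
\begin{enumerate}[\rm(i)]
\item If $d\ge5$, then $\hh^2(U,\End\,\cV)=0$ if and only if $\pd_R(M)\le1$ or $\pd_R(M^*)\le1$.
\item If $d=4$, then $\hh^2(U,\End\,\cV)=0$ if and only if $M$ is free.
\end{enumerate}
In particular, if $\hh^2(U,\End\,\cV)=0$ and $\rank(\cV)<d-1$, then $\cV$ is free.
\end{thm}

For line bundles, the last assertion is the Grothendieck--Lefschetz theorem~\cite[XI.3.13]{SGA2}. \v{C}esnavi\v{c}ius~\cite{KC}, settling a conjecture of Dao, proved that $\cV$ is free when $\hh^1(U,\End\,\cV)$ and $\hh^2(U,\End\,\cV)$ both vanish. His theorem is equivalent to part (ii) when $d=4$, and it follows from part (i) when $d\geq5$. Under the additional hypothesis $\depth_R(M)\ge3$, the conclusion $\pd_R(M)\le1$ is~\cite[5.17]{ACS}; the second alternative in part (i) accounts for all the remaining bundles.

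Two related problems are not settled here. One is whether the vanishing of $\hh^1_*(\cE\otimes\cE^*)$ alone forces splitting on smooth odd-dimensional complete intersections of higher codimension. The other is the conjecture of Huneke and Wiegand~\cite{HW1} on torsion in $M\otimes_RM^*$, in the case of complete intersections; for Gorenstein rings it was recently disproved~\cite{CGI,Ph}.

Theorem~\ref{main} is proved in Section~\ref{sec-main}. Theorems~\ref{intro-tensor}, \ref{intro-end}, and~\ref{intro-CI} are deduced from it in Sections~\ref{sec-tensor}, \ref{sec-end}, and~\ref{sec-CI}, respectively. The auxiliary lemmas used along the way are proved in Section~\ref{sec-aux}.

\section{Preliminaries: Definitions and notation}

\begin{chunk}\textbf{Rings}.\label{rings}
A regular local ring is \emph{unramified} if it contains a field or if the characteristic of $k$ does not lie in $\fm^2$. This property passes to localizations and to the completion. A complete unramified regular local ring has the form $\Lambda[\![x_1,\dots,x_m]\!]$, where $\Lambda$ is a field or a complete discrete valuation ring.

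We call $R$ a \emph{complete intersection defined by $c$ equations} if $\widehat R\cong T/(f_1,\dots,f_c)$, where $T$ is a complete unramified regular local ring and $f_1,\dots,f_c$ is a regular sequence. Every complete intersection has this form for some $c$. If $R$ contains a field, one can take $c$ to be the codimension.

If $R$ is complete and is either a ramified regular ring or a hypersurface containing a field, then
\begin{equation}\label{monic}
R\cong A[y]/(f),\quad\text{with $A$ complete, regular and unramified, and $f$ monic.}
\end{equation}
This is~\cite[29.8]{Mat} in the first case and Weierstrass preparation in the second.
\end{chunk}

\begin{chunk}\textbf{Complexes and depth}.\label{depth}
Complexes are indexed cohomologically, and $\D^b(R)$ is the derived category of complexes with bounded, finitely generated cohomology. We write $X\in\D^{\ge i}$ if $\hh^l(X)=0$ for all $l<i$, and similarly for $\D^{>i}$ and $\D^{\le i}$. The symbol $\tau$ denotes canonical truncation, and $\ell$ denotes length. For $X\in\D^b(R)$ set
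\[
\Sigma(X)=\{p:\hh^p(X)\ne0\},\qquad \depth X=\inf\{l:\hh^l_\fm(X)\ne0\}.
\]
We have $\depth X\ge\inf\Sigma(X)$, with equality if the lowest nonzero cohomology module has finite length. If $X$ is perfect, then the Auslander--Buchsbaum formula reads
\begin{equation}\label{AB}
\inf\Sigma(X\lt_Rk)=\depth X-\depth R;
\end{equation}
see~\cite{FI}. The left side is the lowest degree in which the minimal free resolution of $X$ is nonzero.
\end{chunk}

\begin{chunk}\textbf{Duality}.\label{dual}
Let $R$ be Gorenstein. We set $M^*=\Hom_R(M,R)$ and $M^\dagger=\RHom_R(M,R)$, and we write $(-)^\vee$ for the Matlis dual. Local duality gives $\hh^{d-p}_\fm(M)\cong\hh^p(M^\dagger)^\vee$. Thus $\Sigma(M^\dagger)\subseteq[0,d]$. Also $\depth M^\dagger\ge d$, since $\RG_\fm(M^\dagger)\simeq\RHom_R(M,\RG_\fm R)$.

Assume $M$ and $N$ are locally free on $U$. Then $\hh^p(M^\dagger)$ and $\Tor^R_p(M,N)$ have finite length for $p\ge1$. So $M\otimes_RN$ and $M\lt_RN$ have the same local cohomology in nonnegative degrees, and local duality yields
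\begin{equation}\label{ld}
\hh^{d-i}_\fm(M\otimes_RN)\cong\Ext^i_R(M,N^\dagger)^\vee\quad\text{for }0\le i\le d.
\end{equation}
If $R$ is regular, then $\Ext^i_R(M,N^\dagger)\cong\hh^i(M^\dagger\lt_RN^\dagger)$.
\end{chunk}

\begin{chunk}\textbf{Vector bundles}.\label{vb}
Let $R$ be Gorenstein with $d\ge3$, and set $n=d-1$. Let $\cV$ be a vector bundle on $U$. Then $M=\Gamma(U,\cV)$ is a finitely generated reflexive module, and $M^*=\Gamma(U,\cV^*)$. We repeatedly use the triangle $\RG_\fm X\to X\to\RG(U,X|_U)$. For $1\le i\le n-1$ it gives
\begin{equation}\label{vb1}
\hh^i(M^\dagger)\cong\hh^i(U,\cV^*)\quad\text{and}\quad\Ext^i_R(M,M^{*\dagger})\cong\hh^i(U,\End\,\cV),
\end{equation}
where $M^{*\dagger}=(M^*)^\dagger$. Note that $\hh^i(M^\dagger)=0$ for $i\ge n$, because $\depth M\ge2$. Combining \eqref{vb1} with local duality, we get
\begin{equation}\label{serre}
\hh^{n-i}(U,\cV)\cong\hh^i(U,\cV^*)^\vee\quad\text{for }1\le i\le n-1.
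\end{equation}
In particular, $\hh^i(U,\End\,\cV)=0$ if and only if $\hh^{n-i}(U,\End\,\cV)=0$.

Suppose $P\in\D^b(R)$ satisfies $P|_U\simeq\cV$, $P\in\D^{\le a}$, and $\depth P\ge d-b$. Then the complex $\RG_\fm\RHom_R(P,P)\simeq\RHom_R(P,\RG_\fm P)$ lies in $\D^{\ge d-a-b}$. Hence
\begin{equation}\label{inj}
\Ext^l_R(P,P)\hookrightarrow\hh^l(U,\End\,\cV)\quad\text{for }l<d-a-b.
\end{equation}

Let $X\subseteq\PP^N_k$ be a global complete intersection of dimension $n\geq2$, and let $R$ be the local ring at the vertex of its affine cone. A bundle $\cE$ on $X$ pulls back to a bundle $\cV$ on $U$ such that $\hh^i(U,\cV)\cong\hh^i_*(\cE)$ for $1\le i\le n-1$. The bundle $\cV$ is free if and only if $\cE$ \emph{splits}, that is, $\cE$ is a direct sum of line bundles $\cO_X(t)$; see~\cite[Section 4]{KC}.
\end{chunk}

\begin{chunk}\textbf{Width}.\label{width}
In the setting of~\ref{vb}, we define $\width(\cV)$ to be the infimum of the numbers $a+b$, where $a,b\ge0$ and there is a complex of finitely generated free $R$-modules
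\[
F=(0\to F^{-b}\to\cdots\to F^0\to\cdots\to F^a\to0)\quad\text{with}\quad F|_U\simeq\cV.
\]
The width is unchanged by dualizing, and it is zero exactly when $\cV$ is free. It is at most one exactly when $\pd_R(M)\le1$ or $\pd_R(M^*)\le1$. Indeed, if $a=0$ and $b=1$, then $F$ resolves a module of depth at least $d-1\geq 2$, and this module must be $M$.

Set $w=a+b$. The complex $\Hom_R(F,F)$ is concentrated in degrees $[-w,w]$, so it has depth at least $d-w$. Therefore
\begin{equation}\label{easy}
\hh^i(U,\End\,\cV)=0\quad\text{whenever}\quad\width(\cV)<i<n-\width(\cV).
\end{equation}
\end{chunk}

\begin{chunk}\textbf{The bars of a complex}.\label{bars}
Let $R$ be regular and let $X\in\D^b(R)$. A \emph{filtered resolution} of $X$ is a bounded complex $P\simeq X$ of finitely generated free modules, with a finite increasing filtration by subcomplexes $F_pP\simeq\tau_{\le p}X$, such that each $\gr_pP=F_pP/F_{p-1}P$ consists of free modules. Then $\gr_pP\simeq\hh^p(X)[-p]$. One constructs $P$ from resolutions of the modules $\hh^p(X)$ by successive mapping cones.

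The filtered complex of vector spaces $P\otimes_Rk$ is a direct sum of filtered complexes of two kinds; this is the normal form of Barannikov~\cite{Ba}, familiar from persistent homology. A summand of the first kind has a basis $\{e,\partial e\}$, where $e$ has degree $u$ and filtration level $p$, and $\partial e$ has level $p'\le p$. A summand of the second kind is spanned by a cycle $e$ of degree $u$ and level $p$; in this case we set $p'=-\infty$. If $p'<p$, we call $(p,p',u)$ a \emph{bar} of $X$.

The bars record the nonzero differentials and the surviving terms of the spectral sequence
\[
\Tor^R_{p-u}(\hh^p(X),k)\Longrightarrow\hh^u(X\lt_Rk),
\]
so they depend only on $X$. Computing the cohomology of $\gr_pP\otimes_Rk$ and of $P\otimes_Rk$, we see that the following hold:
\begin{enumerate}[\rm(i)]
\item $\Tor^R_{p-u}(\hh^p(X),k)\ne0$ if and only if $X$ has a bar of the form $(p,p',u)$ or $(p'',p,u-1)$.
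\item Every bar $(p,p',u)$ satisfies $p\in\Sigma(X)$, $p'\in\Sigma(X)\cup\{-\infty\}$, and $u\ge p-d$.
\item If $(p,-\infty,u)$ is a bar, then $u\ge\depth X-d$; see~\eqref{AB}.
\end{enumerate}
Suppose $\hh^p(X)$ is nonzero and has finite length. Then $\Tor_d^R(\hh^p(X),k)\ne0$, while (ii) rules out a bar $(p'',p,p-d-1)$. Hence:
\begin{enumerate}[\rm(iv)]
\item $X$ has a bar $(p,p',p-d)$. If $p<\depth X$, then $p'\in\Sigma(X)$.
\end{enumerate}
\end{chunk}

\section{Main theorem: Rigidity of Tor for complexes}\label{sec-main}

The homology of a tensor product of complexes can have gaps, so Auslander's rigidity theorem does not extend to complexes word for word. In this section we find exactly where the gaps are. We first introduce the two objects that appear in the statement.

\begin{chunk}\label{Zi}
Let $R$ be regular, and let $P$ and $P'$ be filtered resolutions of $X,Y\in\D^b(R)$. We filter $P\otimes_RP'$ by the subcomplexes $F_t=\sum_{p+q=t}F_pP\otimes_RF_qP'$, and we set $Z_i=(P\otimes_RP')/F_i$. This is a bounded complex of free modules. The graded pieces of the filtration are
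\begin{equation}\label{graded}
F_t/F_{t-1}\simeq\bigoplus_{p+q=t}\big(\hh^p(X)\lt_R\hh^q(Y)\big)[-t].
\end{equation}

Let $I(X,Y)$ be the set of integers $i$ for which at least one of the following holds:
\begin{enumerate}
\item[(I$_0$)] $i=p+q$ for some $p\in\Sigma(X)$ and $q\in\Sigma(Y)$.
\item[(I$_1$)] There are bars $(p,p',u)$ of $X$ and $(q,q',v)$ of $Y$ such that
\[\max\{p'+q,\,p+q'\}\le i<p+q\quad\text{and}\quad u+v\le i-d.\]
\item[(I$_2$)] There are bars $(p,p',u)$ of $X$ and $(q,q',v)$ of $Y$ such that
\[p'+q'\le i<\min\{p'+q,\,p+q'\}\quad\text{and}\quad u+v+1\le i-d.\]
\end{enumerate}
\end{chunk}

\begin{thm}\label{main}
Let $R$ be an unramified regular local ring, let $X,Y\in\D^b(R)$, and let $i\in\ZZ$. Then the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\hh^i(X\lt_RY)=0$.
\item $\hh^p(X)\otimes_R\hh^q(Y)=0$ whenever $p+q=i$, and $Z_i\in\D^{>i}$.
\item $i\notin I(X_\fp,Y_\fp)$ for all $\fp\in\Spec(R)$, the set being computed over $R_\fp$.
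\end{enumerate}
\end{thm}

The proof uses reduction to the diagonal, as in~\cite{Au}, together with three lemmas whose proofs are postponed to Section~\ref{sec-aux}.

\begin{lem}\label{koszul}
Let $S$ be a local ring, let $W\in\D^b(S)$, and let $K(\underline{y};W)$ be the Koszul complex on $W$ of a sequence $\underline{y}$ in the maximal ideal of $S$. Assume $\hh^i(K(\underline{y};W))=0$. Then $\hh^i(W)=0$. If in addition $W\in\D^{\ge i}$, then $K(\underline{y};W)\in\D^{>i}$.
\end{lem}

\begin{lem}\label{flat}
Let $\Lambda$ be a field or a complete discrete valuation ring. Set $R=\Lambda[\![\underline{x}]\!]$, $R'=\Lambda[\![\underline{x}']\!]$, and $S=\Lambda[\![\underline{x},\underline{x}']\!]$. If $M$ is an $R$-module and $N$ is an $R'$-module, then $\Tor^S_l(M\otimes_RS,\,S\otimes_{R'}N)=0$ for all $l\ge2$.
\end{lem}

\begin{lem}\label{square}
In the setting of~\ref{Zi}, we have $\depth Z_i\le i$ if and only if (I$_1$) or (I$_2$) holds.
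\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{graded}, we have $F_t\in\D^{\le t}$ for all $t$, and $\hh^i(F_i)$ is the direct sum of the modules $\hh^p(X)\otimes_R\hh^q(Y)$ with $p+q=i$. So there is an exact sequence
\begin{equation}\label{four}
\hh^{i-1}(Z_i)\to\bigoplus_{p+q=i}\hh^p(X)\otimes_R\hh^q(Y)\to\hh^i(X\lt_RY)\to\hh^i(Z_i)\to0.
\end{equation}
This proves (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(ii). We may assume $R$ is complete, say $R=\Lambda[\![x_1,\dots,x_m]\!]$. Let $R'$ be a second copy of $R$, and let $S$ be as in Lemma~\ref{flat}. The elements $y_j=x_j-x_j'$ form a regular sequence on $S$, and $S/(\underline{y})=R$. Regard $P'$ as a complex over $R'$, and give the complex
\[
(P\otimes_RS)\otimes_S(S\otimes_{R'}P')
\]
the product filtration, as in~\ref{Zi}. Let $W$ be its quotient by the $i$th step of this filtration. Then $W$ is a bounded complex of free $S$-modules and $W/(\underline{y})W=Z_i$. Hence $K(\underline{y};W)\simeq Z_i$.

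Since $S$ is flat over $R$ and over $R'$, the graded pieces of $W$ are direct sums of complexes
\[
\big((\hh^p(X)\otimes_RS)\lt_S(S\otimes_{R'}\hh^q(Y))\big)[-p-q]\quad\text{with }p+q\ge i+1.
\]
These lie in $\D^{\ge i}$ by Lemma~\ref{flat}, so $W\in\D^{\ge i}$. By (i) and \eqref{four} we have $\hh^i(Z_i)=0$. Now Lemma~\ref{koszul} shows that $Z_i\in\D^{>i}$. In particular $\hh^{i-1}(Z_i)=0$, and so the direct sum in \eqref{four} is zero.

(ii)$\Rightarrow$(iii). Condition (ii) localizes, so it is enough to consider $\fp=\fm$. Nakayama's lemma excludes (I$_0$). As $\depth Z_i\ge\inf\Sigma(Z_i)>i$, Lemma~\ref{square} excludes (I$_1$) and (I$_2$).

(iii)$\Rightarrow$(i). Suppose $\hh^i(X\lt_RY)\ne0$. After localizing at a minimal prime of its support, we may assume this module has finite length. As (I$_0$) fails, \eqref{four} shows that $\hh^i(Z_i)\ne0$. The implication (i)$\Rightarrow$(ii), applied at the nonmaximal primes, shows that $\hh^l(Z_i)$ has finite length for all $l\le i$. Thus $\depth Z_i\le i$ by~\ref{depth}. Lemma~\ref{square} now gives $i\in I(X,Y)$, contradicting (iii).
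\end{proof}

\begin{eg}\label{eg-Aus}
The bars of a nonzero module $M$ are the triples $(0,-\infty,u)$ with $-\pd_R(M)\le u\le0$. So, for $j\geq1$, Theorem~\ref{main} says that $\Tor_j^R(M,N)=0$ if and only if
\[
j>\dim R_\fp-\depth M_\fp-\depth N_\fp\quad\text{for all }\fp\in\Spec(R).
\]
This is Auslander's rigidity theorem together with the formula for the last nonzero Tor; see~\cite{Au}.
\end{eg}

\section{On the local cohomology of tensor products}\label{sec-tensor}

This section contains the proof of Theorem~\ref{intro-tensor} and the versions of it over singular rings that we need later. It is convenient to dualize the inequalities in that theorem.

\begin{chunk}\label{forced}
Fix an integer $d\ge0$. We say that an integer $i$ is \emph{forced} by a pair of complexes $(X,Y)$ if there are $p\in\Sigma(X)$ and $q\in\Sigma(Y)$ such that
\[
\text{(A)}\quad\max\{p,q\}\le i\le p+q,\qquad\text{or}\qquad\text{(B)}\quad p+q-d<i<\min\{p,q\}.
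\]
In view of~\ref{dual}, Theorem~\ref{intro-tensor} asserts that, for $0\le i\le d$, the module $\hh^i(M^\dagger\lt_RN^\dagger)$ is nonzero if and only if $i$ is forced by $(M^\dagger,N^\dagger)$. To see this, replace $j$, $p$, $q$ in the theorem by $d-i$, $d-p$, $d-q$.
\end{chunk}

\begin{prop}\label{key}
Let $T$ be an unramified regular local ring of dimension $e\ge d$, let $X,Y\in\D^b(T)$, and let $i\ge0$. Assume the following conditions hold:
\begin{enumerate}[\rm(i)]
\item $\Sigma(X)$ and $\Sigma(Y)$ are contained in $[0,d]$.
\item $\hh^p(X)$ and $\hh^p(Y)$ have finite length for all $p\ge1$.
\item $\depth X\ge d$ and $\depth Y\ge d$.
\end{enumerate}
If $\hh^i(X\lt_TY)=0$, then $i$ is not forced by $(X,Y)$.
\end{prop}

\begin{proof}
Theorem~\ref{main} gives $i\notin I(X,Y)$. By~\ref{bars}(iv), for each positive $p\in\Sigma(X)$ we can choose a bar $(p,p',p-e)$ of $X$, and $p'\in\Sigma(X)$ if $p<d$. In the same way we choose bars $(q,q',q-e)$ of $Y$.

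Suppose some pair satisfies (A), and take such a pair $(p,q)$ with $p+q$ as small as possible. Since (I$_0$) fails, $p+q>i$. Hence $p$ and $q$ are positive. By minimality, $p'+q<i$ and $p+q'<i$; these inequalities are trivial when $p'$ or $q'$ is $-\infty$. Moreover $(p-e)+(q-e)\le i-e$, because $p\le i$ and $q\le e$. So (I$_1$) holds, a contradiction.

Suppose next that some pair satisfies (B), and again take $p+q$ as small as possible. Since $p,q>i$ and $p+q<i+d$, we have $0<p<d$ and $0<q<d$. Thus $p'\in\Sigma(X)$ and $q'\in\Sigma(Y)$. By minimality, $p'\le i$ and $q'\le i$. As $(p',q')$ does not satisfy (A), it follows that
\[
p'+q'<i<\min\{p'+q,\,p+q'\}.
\]
Finally $(p-e)+(q-e)+1\le i-e$, because $p+q<i+d\le i+e$. So (I$_2$) holds, which is again a contradiction.
\end{proof}

Ramified regular rings and hypersurfaces are handled by the next lemma. Its proof, given in Section~\ref{sec-aux}, adapts the partial Euler characteristic argument of Lichtenbaum~\cite{Li} to complexes.

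\begin{lem}\label{licht}
Let $R=A[y]/(f)$ be as in \eqref{monic}, and let $M$ and $N$ be $R$-modules which are locally free on $U$. Assume the length of $\Ext^l_R(M,N^\dagger)$ is independent of $l$ for $l\gg0$. If $\Ext^i_R(M,N^\dagger)=0$ for some $i\ge1$, then $\hh^i(M^\dagger\lt_AN^\dagger)=0$. Consequently, $i$ is not forced by $(M^\dagger,N^\dagger)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{intro-tensor}]
We may assume $R$ is complete. Set $X=M^\dagger$ and $Y=N^\dagger$, and let $0\le i\le d$. We prove the assertion in the form given in~\ref{forced}.

Assume $\hh^i(X\lt_RY)=0$. If $R$ is unramified, then $i$ is not forced by Proposition~\ref{key}. If $R$ is ramified and $i\ge1$, the same follows from Lemma~\ref{licht}. It remains to consider the case where $R$ is ramified and $i=0$. If $0$ were forced by $p$ and $q$, then $p,q<d$. So neither $M$ nor $N$ would have finite length, and both would have positive rank. Localizing at the zero ideal would then give $\hh^0(X\lt_RY)\ne0$.

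Conversely, assume $i$ is not forced. Consider the triangles $X'\to X\to X''$ and $Y'\to Y\to Y''$, where $X'=\tau_{\le i}X$ and $Y'=\tau_{\le i}Y$. Since (A) fails for every pair, $X'\lt_RY'\in\D^{\le i-1}$. Since (B) fails for every pair and $R$ has global dimension $d$, we have $X''\lt_RY''\in\D^{\ge i}$. Both $X$ and $Y$ are represented by complexes of free modules in nonnegative degrees, so $X''\lt_RY$ and $X\lt_RY''$ lie in $\D^{>i}$. The exact sequences
\begin{gather*}
0=\hh^{i-1}(X''\lt_RY'')\to\hh^i(X'\lt_RY'')\to\hh^i(X\lt_RY'')=0,\\
0=\hh^i(X'\lt_RY')\to\hh^i(X'\lt_RY)\to\hh^i(X'\lt_RY''),\\
\hh^i(X'\lt_RY)\to\hh^i(X\lt_RY)\to\hh^i(X''\lt_RY)=0
\end{gather*}
show, in turn, that each of their middle terms is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-Pn}]
We may assume $\cE$ and $\cF$ are nonzero. Apply Theorem~\ref{intro-tensor} with $d=n+1$ and $j=i+1$ to the modules of sections of $\cE$ and $\cF$; see~\ref{vb}. This gives the stated criterion with $1\le p,q\le n$, and with $\max\{p,q\}<i$ in the second alternative. The remaining cases of the criterion are those with $i=\max\{p,q\}$. They add nothing: if, say, $i=p$, then the first alternative holds for the pair $(p,n)$.
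\end{proof}

Over a complete intersection, the nonvanishing half of the theorem holds in the following form.

\begin{prop}\label{CIpair}
Let $R$ be a complete intersection defined by $c$ equations, let $M$ and $N$ be $R$-modules which are locally free on $U$, and let $i\ge0$. If $\Ext^l_R(M,N^\dagger)=0$ for all $l=i,\dots,i+c$, then $i$ is not forced by $(M^\dagger,N^\dagger)$.
\end{prop}

\begin{proof}
We may assume $R=T/(f_1,\dots,f_c)$, as in~\ref{rings}. In the change of rings spectral sequence
\[
\Ext^s_R\big(\Tor^T_t(R,M),N^\dagger\big)\Longrightarrow\Ext^{s+t}_T(M,N^\dagger),
\]
the module $\Tor_t^T(R,M)$ is a direct sum of $\binom ct$ copies of $M$. Hence $\Ext^{i+c}_T(M,N^\dagger)=0$. Since $\RHom_T(M,T)\simeq M^\dagger[-c]$, this says that $\hh^i(M^\dagger\lt_TN^\dagger)=0$. Now apply Proposition~\ref{key}, whose hypotheses hold by~\ref{dual}.
\end{proof}

We close the section with two examples. The first shows that vanishing need not propagate downward, and the second shows that local freeness is needed.

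\begin{eg}\label{eg-gap}
Let $R$ be regular with $d\ge5$, and let $M$ be the second syzygy of $k$. Then $\hh^p_\fm(M)\ne0$ exactly when $p\in\{2,d\}$. By Theorem~\ref{intro-tensor}, we have $\hh^j_\fm(M\otimes_RM)\ne0$ exactly when $j\in\{0,1,2,3,d\}$.
\end{eg}

\begin{eg}
Let $R=k[\![x,y]\!]$, $M=R/(x)$, and $N=R/(y)$. Both modules have local cohomology only in degree one. However, $\hh^1_\fm(M\otimes_RM)\ne0=\hh^1_\fm(M\otimes_RN)$.
\end{eg}

\section{Generalizations of results of Luk--Yau, Huneke--Wiegand, and Dao}\label{sec-end}

In this section $R$ is Gorenstein, $d\ge3$, and $n=d-1$. We fix a nonzero vector bundle $\cV$ on $U$ and set $M=\Gamma(U,\cV)$.

\subsection*{The classification}
The first step is to turn the combinatorial condition of~\ref{forced} into a short complex extending $\cV$.

\begin{prop}\label{cut}
Let $1\le i\le n-1$, and assume $i$ is not forced by $(M^\dagger,M^{*\dagger})$. Then there are a complex $P\in\D^b(R)$ and integers $a,b\ge0$ such that
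\[
P|_U\simeq\cV,\qquad P\in\D^{\le a},\qquad\depth P\ge d-b,\qquad a+b<\min\{i,n-i\}.
\]
If $P$ is perfect, then $\width(\cV)<\min\{i,n-i\}$.
\end{prop}

\begin{proof}
Set $X=M^\dagger$, $Y=M^{*\dagger}$, and $m=\min\{i,n-i\}$. By~\ref{vb}, both $\Sigma(X)$ and $\Sigma(Y)$ contain $0$ and are contained in $[0,n-1]$. Moreover, for $1\le p\le n-1$, we have $p\in\Sigma(X)$ if and only if $n-p\in\Sigma(Y)$.

Let $p\in\Sigma(X)$ be positive. As (A) fails for the pairs $(p,0)$ and $(0,n-p)$, the integer $i$ is different from $p$ and from $n-p$. As (A) and (B) both fail for $(p,n-p)$, it lies strictly between $p$ and $n-p$. Therefore every element of $\Sigma(X)\cup\Sigma(Y)$ is either less than $m$ or greater than $n-m$.

Let $a$ be the largest element of $\Sigma(Y)$ less than $m$, and let $b$ be the largest element of $\Sigma(X)$ less than $m$. We claim that $a+b<m$. This is clear if $a=0$ or $b=0$, so assume both are positive. If $m=i$, the claim holds because (A) fails for $(b,a)$. If $m=n-i$, then $n-a\in\Sigma(X)$ and $n-b\in\Sigma(Y)$ are both greater than $i$. Since (B) fails for this pair, $2n-a-b-d\ge i$, that is, $a+b<n-i$. This proves the claim.

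Set $P=\tau_{\le a}Y$. The complex $\tau_{>a}Y$ has cohomology of finite length, so $P|_U\simeq\cV$. If $q\in\Sigma(Y)$ and $q>a$, then $n-q\in\Sigma(X)$ and $n-q<m$, so $q\ge n-b$. Thus $\tau_{>a}Y\in\D^{\ge n-b}$. As $\depth Y\ge d$, the triangle $P\to Y\to\tau_{>a}Y$ gives $\depth P\ge d-b$.

If $P$ is perfect, its minimal free resolution is concentrated in degrees $[-b,a]$ by~\eqref{AB}.
\end{proof}

To show that $P$ is perfect we use the following form of a theorem of Avramov and Buchweitz~\cite[4.2]{AvBu}. Their proof applies to complexes, and we recall it in Section~\ref{sec-aux}.

\begin{lem}\label{even}
Let $R$ be a complete intersection and let $P\in\D^b(R)$. If $\Ext^l_R(P,P)=0$ for some even integer $l\ge2$, then $P$ is perfect.
\end{lem}

\begin{chunk}\label{theta}
Let $R$ be a hypersurface and let $L$ be an $R$-module which is locally free on $U$. For $Y\in\D^b(R)$, the modules $\Ext^l_R(L,Y)$ have finite length and are periodic of period two for $l\gg0$~\cite{Ei}. So the integer
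\[
h(L,Y)=\ell\big(\Ext^{2l}_R(L,Y)\big)-\ell\big(\Ext^{2l+1}_R(L,Y)\big),\qquad l\gg0,
\]
is defined, and it is additive on triangles in $Y$. We have $h(L,R)=0$. We also have $h(L,k)=0$, because the Betti numbers of $L$ are eventually constant.

Assume $d$ is even and $R$ has an isolated singularity. Dao~\cite[4.1]{Da} proved that Hochster's invariant $\theta(L,L^*)$ is zero; in other words, $\Tor_l^R(L,L^*)$ has constant length for $l\gg0$. If $L$ is maximal Cohen--Macaulay, then $\Tor^R_l(L^*,L)\cong\Ext^{l+1}_R(L,L)$ for $l\geq1$~\cite[4.2]{Da}, and so $h(L,L)=0$. Take $L$ to be a high even syzygy of $M$. Since $\hh^0(M^{*\dagger})=M$ and the other cohomology modules of $M^{*\dagger}$ have finite length, we obtain
\begin{equation}\label{hzero}
h(M,M^{*\dagger})=h(M,M)=h(L,L)=0.
\end{equation}
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{intro-end}]
One implication is~\eqref{easy}. For the other, assume $\hh^i(U,\End\,\cV)=0$. Then $\Ext^i_R(M,M^{*\dagger})=0$ by~\eqref{vb1}.

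If $R$ is regular, then $i$ is not forced by $(M^\dagger,M^{*\dagger})$, by Theorem~\ref{intro-tensor} and~\ref{forced}. Every complex in $\D^b(R)$ is perfect, so Proposition~\ref{cut} completes the proof.

Assume $R$ is a hypersurface as in the statement. Then $n$ is odd, so by \eqref{serre} we may assume $i$ is even. In view of \eqref{hzero}, Lemma~\ref{licht} applies over $\widehat R$ and shows that $i$ is not forced. Let $P$, $a$, and $b$ be as in Proposition~\ref{cut}. As $i<d-a-b$, it follows from \eqref{inj} that $\Ext^i_R(P,P)=0$. So $P$ is perfect by Lemma~\ref{even}, and $\width(\cV)<\min\{i,n-i\}$.
\end{proof}

\begin{thm}\label{consec}
Let $R$ be a complete intersection defined by $c\ge1$ equations, and let $1\le i\le n-1-c$. Then the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\hh^l(U,\End\,\cV)=0$ for all $l=i,\dots,i+c$.
\item $\width(\cV)<\min\{i,\,n-i-c\}$.
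\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) implies (i) by~\eqref{easy}. Assume (i). By \eqref{vb1} and Proposition~\ref{CIpair}, the integer $i$ is not forced by $(M^\dagger,M^{*\dagger})$. Let $P$, $a$, and $b$ be as in Proposition~\ref{cut}, and let $l\in\{i,i+1\}$ be even. Then $l\le n-a-b<d-a-b$, so $\Ext^l_R(P,P)=0$ by~\eqref{inj}. Hence $P$ is perfect by Lemma~\ref{even}, and $\width(\cV)<i$.

By \eqref{serre}, condition (i) also holds with $n-i-c$ in place of $i$. Therefore $\width(\cV)<n-i-c$.
\end{proof}

The parity of $d$ matters in Theorem~\ref{intro-end}, and over a hypersurface one vanishing is in general not enough in Theorem~\ref{consec}.

\begin{eg}[{\cite[3.2]{KC}}]
Let $k$ be algebraically closed of characteristic other than two, and let $R=k[\![u_1,v_1,\dots,u_s,v_s]\!]/(\sum u_jv_j)$ with $s\ge3$, so that $d=2s-1$. There is a maximal Cohen--Macaulay module $M$ such that, for $i\geq1$, one has $\Ext^i_R(M,M)=0$ exactly when $i$ is odd. The corresponding bundle $\cV$ is not free. For $1\le i\le d-2$, the module $\hh^i(U,\End\,\cV)\cong\Ext^i_R(M,M)$ vanishes exactly when $i$ is odd.
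\end{eg}

\subsection*{Bundles of small rank}
A bundle of small width is either free or of large rank. We prove this by taking an exterior power of a monad, a standard device; see, for example,~\cite{MR}.

\begin{prop}\label{rank}
Assume $\cV$ is not free and has rank $r$, where $r!$ is a unit in $R$. Then $r\cdot\width(\cV)\ge n$.
\end{prop}

\begin{proof}
Let $F$ be a complex as in~\ref{width}; we may assume it is minimal. Replacing $\cV$ by $\cV^*$ if necessary, we may also assume that $F^s\ne0$ for some $s\geq1$. Let $G$ be the image of the antisymmetrizer acting on $F^{\otimes r}$ with the Koszul sign rule. This is a direct summand of $F^{\otimes r}$, so it is a minimal complex of free modules in degrees $[-rb,ra]$. We have $G|_U\simeq\bigwedge^r\cV\cong\cO_U$, since the determinant of $F$ is trivial.

The module $G^s$ contains $\bigwedge^{r-1}F^0\otimes_RF^s$, which is nonzero because $\rank F^0\ge r$. Let $t$ be the largest integer with $G^t\ne0$. Then $1\le t\le ra$, and $\hh^t(G)\ne0$ by Nakayama's lemma. If $r(a+b)<n$, then $t+1<d-rb\le\depth G$. This gives $\hh^t(G)\cong\hh^t(U,\cO_U)=0$, a contradiction.
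\end{proof}

\begin{cor}\label{rank2}
Let $X$ be $\PP^n_k$ with $n\ge2$, or a smooth hypersurface of odd dimension $n\ge3$. Let $\cE$ be a vector bundle of rank $r$ on $X$, where $r!\ne0$ in $k$. Assume $\hh^i_*(\cE\otimes\cE^*)=0$ for some $i$ with $0<i<n$. Then $\cE$ splits provided that at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $r\cdot(\min\{i,n-i\}-1)<n$.
\item $r=2$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (ii) implies (i). Under (i), Theorem~\ref{intro-end} gives $r\cdot\width(\cV)<n$ for the bundle $\cV$ associated with $\cE$. So $\cV$ is free by Proposition~\ref{rank}.
\end{proof}

\section{Unobstructed vector bundles on complete intersections}\label{sec-CI}

Here we prove Theorem~\ref{intro-CI}. Following Grothendieck~\cite{SGA2} and \v{C}esnavi\v{c}ius~\cite{KC}, we begin by lifting the bundle to a regular ring.

\begin{lem}\label{lift}
Let $T$ be a complete regular local ring, let $J=(f_1,\dots,f_c)$ be an ideal generated by a regular sequence, and let $R=T/J$, with $d\ge4$. Let $\cV$ be a vector bundle on $U\subseteq\Spec(T)$ such that $\hh^2(U,\End\,\cV)=0$. Then there is a reflexive $T$-module $L$ such that $L_\fp$ is free for all $\fp\in U$ and $(L/JL)|_U\cong\cV$.
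\end{lem}

Lemma~\ref{lift} is a variant of the local Lefschetz theorem~\cite[X.2.1]{SGA2}, and we prove it in Section~\ref{sec-aux}. The module $L$ need not be locally free on the punctured spectrum of $T$. In~\cite{KC}, the vanishing of $\hh^1(U,\End\,\cV)$ is used to overcome this difficulty. We use instead Theorem~\ref{main}, which applies to arbitrary complexes.

\begin{prop}\label{refl}
Let $T$ be an unramified regular local ring and let $L$ be a reflexive $T$-module. If $\hh^2(L^\dagger\lt_TL^{*\dagger})=0$, then $\pd_T(L)\le1$ or $\pd_T(L^*)\le1$.
\end{prop}

\begin{proof}
We may assume $L\ne0$. Set $X=L^\dagger$ and $Y=L^{*\dagger}$, so that $\hh^0(X)=L^*$ and $\hh^0(Y)=L$ are nonzero. By Theorem~\ref{main}, condition (I$_0$) fails for $i=2$. Hence $\hh^2(X)=\hh^2(Y)=0$, and at least one of $\hh^1(X)$ and $\hh^1(Y)$ is zero. Interchanging $L$ and $L^*$ if necessary, we may assume $\hh^1(Y)=0$. Since $\pd_T(L)=\max\Sigma(X)$, it is enough to show that $\tau_{\ge3}X=0$.

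Suppose not. After localizing at a minimal prime of the support of $\tau_{\ge3}X$, we may assume this complex has nonzero cohomology of finite length. Set $e=\dim T$ and $s=\pd_T(L)$. Then $3\le s\le e-2$, as $L$ is reflexive. Recall from~\ref{dual} that $X$ and $Y$ have depth at least $e$.

Let $p$ be the least element of $\Sigma(X)$ with $p\ge3$, so that $p\le s<e$. By~\ref{bars}(iv), the complex $X$ has a bar $(p,p',p-e)$ with $p'\in\Sigma(X)$. Necessarily $p'\in\{0,1\}$.

Next, $\Tor^T_s(\hh^0(Y),k)\ne0$. The complex $Y$ has no bar of the form $(0,q',-s)$: by~\ref{bars}(ii) we would have $q'=-\infty$, and this is excluded by~\ref{bars}(iii). So, by~\ref{bars}(i), it has a bar $(q,0,-s-1)$. Here $q\ge3$, because $\hh^1(Y)=\hh^2(Y)=0$.

These two bars satisfy
\[
p'+0\le2<\min\{p'+q,\,p+0\}\quad\text{and}\quad(p-e)+(-s-1)+1\le2-e.
\]
Thus (I$_2$) holds for $i=2$. This contradicts Theorem~\ref{main}.
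\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-CI}]
The ``if'' parts follow from~\eqref{easy}. Assume $\hh^2(U,\End\,\cV)=0$. We may assume $R$ is complete, say $R=T/(f_1,\dots,f_c)$ as in~\ref{rings}. Let $L$ be the module given by Lemma~\ref{lift}. Dualizing finite free resolutions of $L$ and $L^*$, we represent $L^\dagger\lt_TL^{*\dagger}$ by a bounded complex $G$ of free $T$-modules in nonnegative degrees.

The complex $G\otimes_TR$ has depth at least $d\ge4$, and its restriction to $U$ is $\End\,\cV$. Therefore
\[
\hh^2(G\otimes_TR)\cong\hh^2(U,\End\,\cV)=0.
\]
As $G\otimes_TR\simeq K(f_1,\dots,f_c;G)$, Lemma~\ref{koszul} yields $\hh^2(G)=0$. By Proposition~\ref{refl}, one of $L$ and $L^*$ has a free resolution of length at most one. Tensoring this resolution with $R$, we obtain a complex which restricts to $\cV$ or to $\cV^*$. So $\width(\cV)\le1$, that is, $\pd_R(M)\le1$ or $\pd_R(M^*)\le1$; see~\ref{width}. This proves (i).

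For the remaining assertions we may assume, by symmetry, that $\pd_R(M)\le1$. If $d=4$, then $\hh^1(U,\End\,\cV)=0$ by~\eqref{serre}. It follows from \eqref{inj}, with $P=M$, $a=0$, and $b=1$, that
\[
\Ext^1_R(M,R)\otimes_RM\cong\Ext^1_R(M,M)=0.
\]
Hence $M$ is free. This proves (ii).

Finally, suppose $M$ is not free and has rank $r$. Its minimal resolution has the form $0\to R^b\to R^{b+r}\to M\to0$ with $b\ge1$, and the ideal of maximal minors of the matrix is $\fm$-primary. This ideal has height at most $r+1$ by~\cite[13.10]{Mat}. Thus $r\ge d-1$.
\end{proof}

By~\ref{vb}, we obtain the following splitting criterion. In contrast to~\cite[5.19]{ACS}, it does not require the bundle to be arithmetically Cohen--Macaulay, and in contrast to~\cite[1.2]{KC}, it makes no assumption on $\hh^1$.

\begin{cor}
Let $X\subseteq\PP^N_k$ be a global complete intersection of dimension $n\ge4$, and let $\cE$ be a vector bundle on $X$. Then $\hh^2_*(\cE\otimes\cE^*)=0$ if and only if one of $\cE$ and $\cE^*$ is the cokernel of an injective map between split bundles. In particular, a bundle of rank less than $n$ splits if and only if $\hh^2_*(\cE\otimes\cE^*)=0$.
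\end{cor}

\section{Proofs of the auxiliary results}\label{sec-aux}

It remains to prove Lemmas~\ref{koszul}, \ref{flat}, \ref{square}, \ref{licht}, \ref{even}, and~\ref{lift}.

\begin{proof}[Proof of Lemma~\ref{koszul}]
For a single element $y$ of the maximal ideal there are exact sequences
\[
0\to\hh^l(W)/y\hh^l(W)\to\hh^l(K(y;W))\to(0:_{\hh^{l+1}(W)}y)\to0.
\]
The first assertion follows from Nakayama's lemma and induction on the length $m$ of the sequence $\underline{y}$.

We prove the second assertion by induction on $m$ as well. By the first assertion, $W\in\D^{>i}$. This settles the case $m=0$. If $m\ge1$, the exact sequences above show that $W_1=K(y_1;W)$ lies in $\D^{\ge i}$. Now apply the induction hypothesis to $W_1$ and the sequence $y_2,\dots,y_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
Since $S$ is flat over $R'$, the module in question is $\Tor_l^{R'}(M\otimes_RS,N)$. So it suffices to show that $M\otimes_RS$ has flat dimension at most one over $R'$. Choose an exact sequence $0\to M_1\to F\to M\to0$ with $F$ free over $R$. Then $M_1$ is torsion-free over $\Lambda$. Hence the regular system of parameters of $R'$, given by $\underline{x}'$ followed by a uniformizer of $\Lambda$ if $\Lambda$ is not a field, has no higher Koszul homology on $M_1\otimes_RS=M_1[\![\underline{x}']\!]$. By the local flatness criterion~\cite[22.3]{Mat}, this module is flat over $R'$. So is $F\otimes_RS$, and the claim follows.
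\end{proof}

\begin{proof}[Proof of Lemma~\ref{square}]
By \eqref{AB}, we have $\depth Z_i\le i$ if and only if $Z_i\otimes_Rk$ has cohomology in some degree at most $i-d$. The complex $Z_i\otimes_Rk$ is the quotient of $(P\otimes_Rk)\otimes_k(P'\otimes_Rk)$ by the $i$th step of the product filtration. It is therefore a direct sum of complexes indexed by the pairs of summands described in~\ref{bars}.

Consider two such summands, of types $(p,p',u)$ and $(q,q',v)$, with generators $e$ and $e'$. Their tensor product has the following basis, in which the elements of level $-\infty$ are understood to be absent:
\[
\begin{array}{c|cccc}
\text{element}&e\otimes e'&\partial e\otimes e'&e\otimes\partial e'&\partial e\otimes\partial e'\\ \hline
\text{degree}&u+v&u+v+1&u+v+1&u+v+2\\
\text{level}&p+q&p'+q&p+q'&p'+q'
\end{array}
\]
The quotient retains the elements of level greater than $i$. If none, two, or all four are retained, the quotient is acyclic. Exactly one is retained when $\max\{p'+q,p+q'\}\le i<p+q$, and then the cohomology is $k$ in degree $u+v$. Exactly three are retained when $p'+q'\le i<\min\{p'+q,p+q'\}$, and then the cohomology is $k$ in degree $u+v+1$. Neither of these two cases can occur if $p'=p$ or $q'=q$. This proves the lemma.
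\end{proof}

\begin{proof}[Proof of Lemma~\ref{licht}]
Set $B=A[y]$ and $Y=N^\dagger$. For each $l$ set
\[
E^l=\Ext^l_R(M,Y),\qquad Q^l=\Ext^l_B(M,Y),\qquad G^l=\Ext^l_A(M,Y).
\]
As $R$ is free over $A$ and $\Hom_A(R,A)\cong R$, we have $\RHom_A(M,A)\simeq M^\dagger$. Thus $G^l\cong\hh^l(M^\dagger\lt_AN^\dagger)$. On the punctured spectrum, the complexes $M^\dagger$ and $N^\dagger$ are concentrated in degree zero. It follows that $E^l$ and $G^l$ have finite length for $l\ge1$. Also $G^l=0$ for $l\gg0$.

Let $\delta$ be the difference of the two actions of $y$ on $G^l$, one through $M$ and one through $Y$. For $l\ge1$ these actions commute and are nilpotent, so $\delta$ is nilpotent. The standard resolution $0\to B\otimes_AM\to B\otimes_AM\to M\to0$ gives exact sequences
\[
0\to\coker(\delta|_{G^{l-1}})\to Q^l\to\ker(\delta|_{G^l})\to0.
\]
The kernel and the cokernel of an endomorphism of a module of finite length have the same length. Hence
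\begin{equation}\label{chi1}
\sum_{l\ge i+1}(-1)^{l-i-1}\ell(Q^l)=\ell\big(G^i/\delta G^i\big).
\end{equation}

Next consider the change of rings sequence for $R=B/(f)$:
\[
\cdots\to E^{l-2}\to E^l\to Q^l\to E^{l-1}\to E^{l+1}\to\cdots.
\]
Since $E^i=0$, the map $E^{i+1}\to Q^{i+1}$ is surjective. Moreover, for $t\gg0$ we have $Q^t=0$, and there is an exact sequence
\[
0\to E^{i+2}\to Q^{i+2}\to E^{i+1}\to E^{i+3}\to Q^{i+3}\to\cdots\to E^{t-2}\to E^t\to0.
\]
Taking the alternating sum of the lengths, we obtain
\[
\sum_{l\ge i+2}(-1)^{l-i}\ell(Q^l)=\ell(E^{i+1})+(-1)^{t-i}\big(\ell(E^t)-\ell(E^{t-1})\big)=\ell(E^{i+1}),
\]
where the last equality holds by hypothesis. So the left side of \eqref{chi1} equals $\ell(Q^{i+1})-\ell(E^{i+1})$, which is at most zero. Thus $G^i=\delta G^i$, and $G^i=0$ because $\delta$ is nilpotent.

The last assertion of the lemma follows from Proposition~\ref{key}, applied with $T=A$.
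\end{proof}

\begin{proof}[Proof of Lemma~\ref{even}]
We may assume $R=T/(f_1,\dots,f_c)$, as in~\ref{rings}. Let $F$ be a minimal free resolution of $P$, and let $t_1,\dots,t_c\colon F\to F[2]$ be its Eisenbud operators~\cite[Section 1]{Ei}. A product of $l/2$ of these operators is a chain map $F\to F[l]$, so it is null-homotopic. As $F$ is minimal, every such product acts as zero on $\Hom_R(F,k)$.

For $s\ll0$, the part $F^{\le s}$ of $F$ is, up to a shift, the minimal resolution of a module. By Gulliksen's theorem~\cite{Gu} (see also~\cite[3.1]{Ei}), $\Hom_R(F^{\le s},k)$ is finitely generated over $k[t_1,\dots,t_c]$. It is annihilated by $(t_1,\dots,t_c)^{l/2}$, so it is finite-dimensional. Hence $F$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lift}]
Let $U_s$ be the punctured spectrum of $T/J^s$. The obstruction to lifting a bundle $\cV_s$ on $U_s$, which restricts to $\cV$, to a bundle on $U_{s+1}$ lies in $\hh^2(U,\End\,\cV\otimes_RJ^s/J^{s+1})$; see~\cite[8.5.3]{Il}. This module is zero because $J^s/J^{s+1}$ is free over $R$. So there is a compatible system of bundles $\cV_s$ with $\cV_1=\cV$.

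Choose generators of the maximal ideal of $T$, and let $C$ be the inverse limit of the \v{C}ech complexes of the $\cV_s$ for the corresponding affine cover. Each term of $C$ is a finite direct sum of finitely generated projective modules over $J$-adic completions of rings $T[1/x]$. Hence the complexes $C_j=C/(f_1,\dots,f_j)C$ consist of $J$-adically complete modules, there are exact sequences
\begin{equation}\label{Cj}
0\to C_j\xrightarrow{f_{j+1}}C_j\to C_{j+1}\to0\qquad(0\le j<c),
\end{equation}
and $C_c$ is the \v{C}ech complex of $\cV$. In particular, $\hh^0(C_c)=\Gamma(U,\cV)$ is finitely generated and $\hh^1(C_c)$ has finite length.

The modules $\hh^l(C_j)$ are not known in advance to be finitely generated, but they are derived complete with respect to $J$. We use two standard facts from~\cite[Tag 091N]{St}: the cokernel of a map of derived complete modules is derived complete, and a derived complete module $H$ with $H=JH$ is zero. Since $T$ is complete, they imply that a derived complete module $H$ is finitely generated as soon as $H/f_{j+1}H$ is.

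By \eqref{Cj}, the module $\hh^l(C_j)/f_{j+1}\hh^l(C_j)$ embeds in $\hh^l(C_{j+1})$. Descending induction on $j$ now shows that $\hh^0(C_j)$ and $\hh^1(C_j)$ are finitely generated. By Nakayama's lemma, it also shows that $\hh^1(C_j)_\fp=0$ for all $\fp\in U$. So, for $\fp\in U$, the sequences \eqref{Cj} yield exact sequences
\[
0\to\hh^0(C_j)_\fp\xrightarrow{f_{j+1}}\hh^0(C_j)_\fp\to\hh^0(C_{j+1})_\fp\to0.
\]
Set $L_0=\hh^0(C)$. We have shown that $f_1,\dots,f_c$ is a regular sequence on $(L_0)_\fp$ for all $\fp\in U$, and that the natural map $L_0/JL_0\to\Gamma(U,\cV)$ is an isomorphism on $U$. As $\cV$ is locally free, it follows that $(L_0)_\fp$ is free over $T_\fp$ for all $\fp\in U$. The module $L=L_0^{**}$ has the required properties.
\end{proof}

\end{document}
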